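\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\Dbar{{\hbox{D\kern-.8em\raise.15ex\hbox{--}\kern.35em}}}
\def\la{{\lambda}}
\def\om{{\omega}}
\def\pX{{\mathcal X}}
\def\Sk{{\mbox{\rm Skew}}}
\def\Ort{{\mbox{\rm O}}}

\begin{document}

\title[Sparsest normal forms of skew-symmetric matrices]
{Sparsest normal forms for skew-symmetric matrices
under orthogonal similarity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Over any algebraically closed field of characteristic different from $2$,
we give an explicit normal form for skew-symmetric matrices under
orthogonal similarity in which every block is bidiagonal, apart from at
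most one pair of corner entries. The 4-diagonal normal form of
\Dbar okovi\'c, Rietsch and Zhao requires characteristic $0$.

The new form has at most two nonzero entries in each row. We prove that,
in every similarity class, it minimizes both the number of nonzero entries
and the number of nonzero entries outside the bidiagonal band.

We also show that, for odd $n\ge3$, the variety of nilpotent
skew-symmetric bidiagonal matrices of size $n$ has exactly two irreducible
components. This answers a question of the same authors in the negative.
\end{abstract}

\subjclass[2020]{15A21, 15B57, 05C50}

\maketitle

\section{Introduction}

Throughout, the ground field $F$ is algebraically closed, its
characteristic is not $2$, and $i\in F$ satisfies $i^2=-1$. We write $X'$
for the transpose of a matrix $X$. The group
$\Ort_n(F)=\{X:XX'=I_n\}$ acts by similarity on the space $\Sk_n(F)$ of
skew-symmetric matrices of size $n$. A matrix $[a_{jk}]\in\Sk_n(F)$ is
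{\em bidiagonal} if $a_{jk}=0$ for $|j-k|>1$, and {\em 4-diagonal} if
$a_{jk}=0$ for $|j-k|>2$.

The classical representatives for this action can be found in \cite{FG}.
Much simpler ones were obtained by \Dbar okovi\'c, Rietsch and Zhao
\cite{DRZ}, following the treatment of symmetric matrices in \cite{DZ}.
They proved that every orbit contains a direct sum of bidiagonal blocks and
of certain 4-diagonal blocks $Q_{4s}$ \cite[Theorem 2.5]{DRZ}. Their
bidiagonal blocks come from an existence theorem for solutions of
polynomial equations, and they obtain explicit blocks, and hence a normal
form, only in characteristic $0$ \cite[Theorem 3.2]{DRZ}. The block $Q_{4s}$
has $2s$ nonzero entries on the second superdiagonal and, if $s>1$, it has
rows with three nonzero entries.

Futorny, Horn and Sergeichuk \cite{FHS} later found, over every $F$,
tridiagonal canonical forms under congruence for pairs made of a symmetric
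and a skew-symmetric matrix. The symmetric member of their pairs is in
general not the identity, so these are not representatives for the action
on $\Sk_n(F)$. Complex nilpotent bidiagonal matrices with superdiagonal
entries $1$ and $i$ were constructed by Corless \cite{Cor} and classified by
Blattner \cite{Bl}. They exist only in the sizes $2^k-1$.

In Theorem \ref{canon} we give an explicit normal form over every $F$.
Its blocks are constructed in Section \ref{blocks}. In place of $Q_{4s}$ we
use a matrix with a single nonzero entry above the first superdiagonal, so
that no row of the normal form has more than two nonzero entries.
Theorem \ref{opt} shows that the result is best possible in every orbit:
no representative has fewer nonzero entries, and none has fewer nonzero
entries outside the band. The first of these bounds rests on a lemma about
trees, proved in Section \ref{trees}. Nothing of this kind holds in
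characteristic $2$, see Remark \ref{char2}.

The last section concerns Problem 4 of \cite{DRZ}, which asks whether the
nilpotent bidiagonal matrices in $\Sk_n(F)$ form an irreducible variety for
odd $n>3$. We show that there are always exactly two components, and we
also count the components for even $n$. The enumerative Problems 2 and 3 of
\cite{DRZ} are not settled here.

\section{Bidiagonal and periodic representatives} \label{blocks}

We need the following classical facts; see \cite[Chapter XI]{FG},
\cite[Theorems 2.1 and 2.2]{DRZ} and \cite[Lemma 2.2]{FHS}.

\begin{theorem} \label{class}
Two similar matrices over $F$ which are both skew-symmetric, or both
symmetric, are orthogonally similar. The elementary divisors of a
skew-symmetric matrix can be partitioned into groups of the following
types:

(a) $(t-\la)^s,(t+\la)^s$, with $\la\ne0$ and $s\ge1$;

(b) $t^{2s+1}$, with $s\ge0$;

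(c) $t^{2s},t^{2s}$, with $s\ge1$.
\end{theorem}

These groups are uniquely determined by the matrix. We shall construct
one block for each group.

Let $S=S(p_1,\ldots,p_{n-1})\in\Sk_n(F)$ be the bidiagonal matrix with
superdiagonal entries $\sqrt{p_1},\ldots,\sqrt{p_{n-1}}$. Another choice of
the square roots amounts to conjugation by a diagonal matrix with entries
$\pm1$. We call $S$ {\em unreduced} if all $p_k\ne0$. In that case
$S-\la I_n$ has rank at least $n-1$ for all $\la$, so $S$ has one Jordan
block for each eigenvalue.

If the odd indices are listed before the even ones, $S$ becomes
\[ \left[\begin{matrix} 0&Y\\ -Y'&0 \end{matrix}\right], \]
and $-S^2$ becomes $YY'\oplus Y'Y$. These two summands are symmetric and
tridiagonal. With $p_0=p_n=0$, their entries are as follows:
\begin{equation} \label{table}
\begin{array}{c|c|c}
 & k\text{th diagonal entry} & \text{square of $k$th superdiagonal entry}\\
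\hline
YY' & p_{2k-2}+p_{2k-1} & p_{2k-1}p_{2k}\\
Y'Y & p_{2k-1}+p_{2k} & p_{2k}p_{2k+1}
\end{array}
\end{equation}
Such data determine the characteristic polynomial of a symmetric
tridiagonal matrix.

Let $q\in F$ be nonzero. We define $P_{2s}(q)=S(p_1,\ldots,p_{2s-1})$ by
\begin{equation} \label{defP}
p_{2k-1}=-q^{2k-1-s},\qquad p_{2k}=-(1-q^k)(1-q^{k-s}),
\end{equation}
and $R_{2s+1}(q)=S(p_1,\ldots,p_{2s})$ by
\begin{equation} \label{defR}
p_{2k-1}=q^{k+s}-q^{2k-1},\qquad p_{2k}=q^k-q^{2k}.
\end{equation}
Both pairs of formulas agree with the convention $p_0=p_n=0$. For example,
$R_1(q)=[0]$ and
\begin{align*}
P_6(i)&=S(1,\,-2+2i,\,-1,\,-2-2i,\,1),\\
R_7(i)&=S(1-i,\,1+i,\,2i,\,-2,\,-1-i,\,1-i).
\end{align*}

The entries are derived from the recurrence coefficients of the little
$q$-Laguerre polynomials \cite[\S14.20]{KLS}, although we use no property of
these polynomials. The induction in the next proof, which interchanges two
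bidiagonal factors, follows an idea of Givental \cite{Giv} that is also
used in \cite[Section 4]{DRZ}.

\begin{lemma} \label{paths}
Assume that $q\ne0$ and that $q^k\ne1$ for $1\le k\le s$. Then $P_{2s}(q)$
and $R_{2s+1}(q)$ are unreduced. The first has the elementary divisors
$(t-1)^s,(t+1)^s$, and the second has the single elementary divisor
$t^{2s+1}$.
\end{lemma}

\begin{proof}
The first assertion is clear from the formulas, so we only have to find the
characteristic polynomials. For this purpose $q$ may be any nonzero
element. Let $J_s=J_s(q)$ be a symmetric tridiagonal matrix of size $s$
whose diagonal entries, and the squares of whose superdiagonal entries, are
respectively
\[
d_k^{(s)}=q^k(1+q^s)-q^{2k-1}(1+q),\qquad
g_k^{(s)}=q^{2k+1}(1-q^k)(q^s-q^k).
\]
For the numbers \eqref{defR} we have
\begin{align*}
p_{2k-1}+p_{2k}&=d_k^{(s)}, & p_{2k}p_{2k+1}&=g_k^{(s)},\\
p_{2k-2}+p_{2k-1}&=q^{-1}d_k^{(s+1)}, & p_{2k-1}p_{2k}&=q^{-2}g_k^{(s+1)}.
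\end{align*}
By \eqref{table}, $Y'Y$ has the characteristic polynomial of $J_s$, and
$YY'$ has that of $q^{-1}J_{s+1}$. If $Y'Y$ is nilpotent, then so is $YY'$.
Since $J_1=[0]$, induction shows that all $J_s$ are nilpotent. Hence all
$R_{2s+1}(q)$ are nilpotent.

For the numbers \eqref{defP} we have
\[
p_{2k-2}+p_{2k-1}=-1+q^{-s-1}d_k^{(s)},\qquad
p_{2k-1}p_{2k}=q^{-2s-2}g_k^{(s)}.
\]
This time $YY'$ has the characteristic polynomial of $-I_s+q^{-s-1}J_s$.
Therefore
\[ \det(tI_{2s}-P_{2s}(q))=\det(t^2I_s+YY')=(t^2-1)^s. \qedhere \]
\end{proof}

We turn to type (c). Let $\om\in F$ be a root of the cyclotomic polynomial
$\Phi_{4s}$; the characteristic of $F$ is allowed to divide $s$. The
{\em periodic} block $C_{4s}(\om)$ has superdiagonal entries
$\om,\om^2,\ldots,\om^{4s-1}$ and a $1$ in the upper right corner. Thus
\[
C_8(\om)=\left[\begin{array}{cccccccc}
0&\om&&&&&&1\\
-\om&0&\om^2&&&&&\\
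&-\om^2&0&\om^3&&&&\\
&&-\om^3&0&\om^4&&&\\
&&&-\om^4&0&\om^5&&\\
&&&&-\om^5&0&\om^6&\\
&&&&&-\om^6&0&\om^7\\
-1&&&&&&-\om^7&0
\end{array}\right].
\]
In terms of the matrix units $E_{j,k}$, the general definition is
\[
C_{4s}(\om)=X-X',\qquad X=\sum_{k=1}^{4s-1}\om^kE_{k,k+1}-E_{4s,1}.
\]

\begin{lemma} \label{cycle}
The elementary divisors of $C=C_{4s}(\om)$ are $t^{2s},t^{2s}$.
\end{lemma}

\begin{proof}
The submatrix of $C$ in rows $2,\ldots,4s-1$ and columns $3,\ldots,4s$ is
triangular and nonsingular. So $C$ has nullity at most $2$, and it is enough
to prove that $C^{2s}=0$. This is an identity over the ring
$\mathbb Z[z]/(\Phi_{4s})$, which embeds in $\mathbb C$ and maps to $F$. We
may therefore assume that $\om$ is a primitive complex $4s$th root of
unity.

The matrices $XX'$ and $X'X$ are diagonal, with $k$th entries $\om^{2k}$ and
$\om^{2k-2}$. Thus $XX'=\om^2X'X$. By Potter's theorem \cite{Po}, if
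$UV=\zeta VU$ with $\zeta$ a primitive $m$th root of unity, then
$(U+V)^m=U^m+V^m$. (The other coefficients of the expansion are Gaussian
binomial coefficients, which vanish at $\zeta$.) Hence
\[ C^{2s}=X^{2s}+(X^{2s})'. \]
The nonzero entries of $X^{2s}$ are in the positions $(k,k+2s)$ and
$(k+2s,k)$, $1\le k\le2s$, and they are respectively
\[
\prod_{j=k}^{k+2s-1}\om^j\qquad\text{and}\qquad
-\prod_{j=k}^{k+2s-1}\om^{j+2s}.
\]
The minus sign comes from the corner entry of $X$. As $(\om^{2s})^{2s}=1$,
the matrix $X^{2s}$ is skew-symmetric, and so $C^{2s}=0$.
\end{proof}

\section{Normal forms and their optimality} \label{NF}

For each $s$ fix a primitive $2^e$th root of unity $q_s\in F$, where $2^e$
is the least power of $2$ exceeding $s$. It exists because the
characteristic is not $2$, and it satisfies the hypothesis of
Lemma \ref{paths}. (Any other element satisfying that hypothesis would do.
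In characteristic $0$ one can take $q_s=2$ for all $s$.) For $s\ge1$ fix also
a root $\om_s\in F$ of $\Phi_{4s}$. Theorem \ref{class} and
Lemmas \ref{paths} and \ref{cycle} now give our first main result.

\begin{theorem} \label{canon}
Let $F$ be an algebraically closed field of any characteristic different
from $2$. Every $A\in\Sk_n(F)$ is orthogonally similar to a direct sum of
blocks

(a) $\la P_{2s}(q_s)$, with $\la\ne0$;

(b) $R_{2s+1}(q_s)$;

(c) $C_{4s}(\om_s)$.

\noindent There is one block for each group of elementary divisors in
Theorem \ref{class}. In particular $A$ determines the sum, up to the order
of the blocks and the signs of the scalars $\la$ and of the square roots.
\end{theorem}

To compare this normal form with other representatives, we attach to
$B=[b_{jk}]\in\Sk_n(F)$ the graph $\Gamma(B)$ with vertices $1,\ldots,n$, in
which $j$ and $k$ are adjacent if $b_{jk}\ne0$. After a permutation of
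the indices, $B$ is the direct sum of the principal submatrices belonging to
the connected components of $\Gamma(B)$. These submatrices are
skew-symmetric, so the groups of elementary divisors of $B$ are distributed
among the components. The graph of a block of type (a) or (b) is a path, and
that of a block of type (c) is a cycle.

\begin{lemma} \label{tree}
If $B\in\Sk_n(F)$ is nilpotent and $\Gamma(B)$ is a tree, then the largest
Jordan block of $B$ has odd size.
\end{lemma}

We postpone the proof to the next section and deduce our second main
result.

\begin{theorem} \label{opt}
Let $B\in\Sk_n(F)$ have altogether $b$ groups of elementary divisors of
types (a) and (b), and $c$ groups of type (c). Then

(i) $B$ has at least $2(n-b)$ nonzero entries;

(ii) $B$ has at least $c$ nonzero entries above the first superdiagonal.

\noindent The normal form of $B$ attains both bounds and has at most two
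nonzero entries in each row. Conversely, if $B$ attains the bound (i) and
has at most two nonzero entries in each row, then $\Gamma(B)$ is isomorphic
to the graph of its normal form.
\end{theorem}

\begin{proof}
By Lemma \ref{tree}, a component of $\Gamma(B)$ which is a tree cannot carry
only groups of type (c). Hence at most $b$ components are trees. A tree on
$m$ vertices has $m-1$ edges, and any other connected graph on $m$ vertices
has at least $m$. Thus $\Gamma(B)$ has at least $n-b$ edges, which is (i).

For (ii) we use an argument of the kind known as zero forcing. Call an edge
$\{j,k\}$ {\em long} if $|j-k|\ge2$. Consider a component with $r$ long
edges, and let $B_0$ be its submatrix. When the long edges are removed, the
component falls into at most $r+1$ paths, each consisting of consecutive
integers. Mark the smallest vertex of each of these paths and the larger
end of each long edge. At most $2r+1$ vertices are marked.

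Suppose that a nonzero vector $x\in\ker B_0$ vanishes at all marked
vertices, and let $k$ be the least vertex with $x_k\ne0$. As $k$ is not
marked, $b_{k-1,k}\ne0$. If $l<k$, then $x_l=0$. If $l>k$ and
$b_{k-1,l}\ne0$, then $l$ is marked, and again $x_l=0$. So the coordinate of
$B_0x$ at the vertex $k-1$ is $b_{k-1,k}x_k\ne0$, a contradiction. Hence
$\dim\ker B_0\le2r+1$. Each group of type (c) contributes $2$ to this
dimension, so the component carries at most $r$ such groups. Summing over
the components, we obtain (ii).

The assertions about the normal form are immediate from the shape of its
blocks. Finally, assume that $\Gamma(B)$ has $n-b$ edges and no vertex of
degree greater than $2$. Its components are paths and cycles, and exactly
$b$ of them are paths. Each path carries at least one group of type (a) or
(b). So it carries exactly one, and the cycles carry none. The matrix of a
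path has nullity at most $1$, and therefore has no group of type (c). The
matrix of a cycle has nullity at most $2$, as in the proof of
Lemma \ref{cycle}, and therefore has exactly one. Thus the paths and the
cycles have the same sizes as in the normal form.
\end{proof}

The number of nonzero entries per row cannot be lowered either. A matrix
with at most one in each row is, up to a permutation, a direct sum of blocks
of size at most $2$, and then so is its normal form.

The next corollary extends \cite[Remark 2.4]{DRZ}, which deals with a single
group of type (c).

\begin{corollary}
A skew-symmetric matrix is orthogonally similar to a bidiagonal one if and
only if it has no nilpotent Jordan block of even size.
\end{corollary}

The block $C_{4s}(\om)$ becomes 4-diagonal when its indices are listed in
the order $1,4s,2,4s-1,\ldots$. So every orbit contains a 4-diagonal matrix
with at most two nonzero entries in each row. If one wants a 4-diagonal block
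that is as close as possible to a bidiagonal one, there is another choice.
It joins a nilpotent matrix to its mirror image, in the manner of \cite{Cor}.

\begin{proposition}
Among the 4-diagonal matrices in $\Sk_{4s}(F)$ with elementary divisors
$t^{2s},t^{2s}$, the least number of nonzero entries on the second
superdiagonal is $2$.
\end{proposition}

\begin{proof}
Let $R=R_{2s-1}(q_{s-1})$, and let $\tilde R$ be obtained from $R$ by
reversing the order of the rows and columns. With $e_k$ the standard basis
vectors, put
\[
N=R\oplus0_2\oplus\tilde R,\qquad f=e_{2s}+ie_{2s+1},\qquad
w=e_{2s-1}+ie_{2s+2}.
\]
The matrix $D=N+wf'-fw'$ is 4-diagonal and has two nonzero entries on the
second superdiagonal. We have $Nf=0$, $f'f=f'w=0$, and $w'N^kw=0$ for all
$k\ge0$. By induction,
\[ D^k=N^k+N^{k-1}wf'-fw'N^{k-1},\qquad k\ge1. \]
Since $N^{2s-1}=0$, we get $D^{2s}=0$ and $D^{2s-1}=gf'-fg'$, where
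$g=N^{2s-2}w$. The first coordinate of $g$ is the product of the
superdiagonal entries of $R$, while that of $f$ is $0$. So $D^{2s-1}$ has
rank $2$, and $D$ has the required elementary divisors.

By Theorem \ref{opt}(i), the graph of any matrix as in the statement has at
least $4s$ edges. If at most one of them is long, the graph is the path
$1,2,\ldots,4s$ together with one edge $\{j,j+2\}$. It has a unique perfect
matching, so the Pfaffian is nonzero, contrary to nilpotency.
\end{proof}

\begin{remark}
The superdiagonal entries of the nilpotent matrix $J_s(q_s)$ are nonzero. By
Theorem \ref{class}, the direct sums of the blocks $\la I_s+J_s(q_s)$,
$\la\in F$, are therefore normal forms for symmetric matrices under
$\Ort_n(F)$. The explicit tridiagonal blocks of \cite{DZ} require
characteristic $0$.
\end{remark}

\begin{remark} \label{char2}
Characteristic $2$ has to be excluded. There $XX'=I_n$ implies that all row
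sums of $X$ are $1$, that is, $Xu=u$ for $u=(1,\ldots,1)'$. The alternating
matrix $uu'+I_n$ is then alone in its orbit, and none of its off-diagonal
entries is zero.
\end{remark}

\section{Proof of Lemma \ref{tree}} \label{trees}

Let $T=\Gamma(B)$, and let $m$ be the size of the largest Jordan block of
$B$. Then
\[ G=(I_n-zB)^{-1}=I_n+zB+\cdots+z^{m-1}B^{m-1} \]
is a matrix of polynomials in $z$, and the largest degree of its entries is
$m-1$. The odd powers of $B$ are skew-symmetric, so the diagonal entries
$G_{vv}$ are even polynomials. It therefore suffices to prove that all
entries of $G$ are nonzero and that
\begin{equation} \label{deg}
2\deg G_{uv}=\deg G_{uu}+\deg G_{vv}
\end{equation}
for all vertices $u,v$. Indeed, the largest degree is then attained on the
diagonal.

For a set $U$ of vertices, let $\Delta(U)$ be the principal minor of
$I_n-zB$ indexed by $U$, with $\Delta(\emptyset)=1$. It is a polynomial with
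constant term $1$, and $\Delta(T)=1$ because $B$ is nilpotent. Let $[u,v]$
be the path $u=v_0,v_1,\ldots,v_d=v$ in $T$. We use the standard formula
\begin{equation} \label{cramer}
G_{uv}=z^d\,b_{v_0v_1}\cdots b_{v_{d-1}v_d}\,\Delta(T\setminus[u,v])
\end{equation}
(cf.\ \cite[Chapter 4]{Go}). It follows from Cramer's rule: each nonzero
term in the expansion of the cofactor consists of a path from $u$ to $v$ and
a permutation of the remaining vertices, and in a tree the path is unique.
In particular $G_{uv}\ne0$.

We prove \eqref{deg} by induction on $d$, the case $d=0$ being trivial. Let
$d=1$, and put $a=b_{uv}$ and $f=\Delta(T\setminus\{u,v\})$. By
\eqref{cramer}, $G_{uv}=-G_{vu}=azf$. Jacobi's theorem on the minors of an
inverse matrix gives $G_{uu}G_{vv}-G_{uv}G_{vu}=f$. Hence
\[ G_{uu}G_{vv}=f-a^2z^2f^2, \]
and the right hand side has degree $2+2\deg f=2\deg G_{uv}$.

Now let $d\ge2$, and let $w$ be an interior vertex of $[u,v]$. Denote by
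$T_u$ and $T_v$ the components of $T\setminus\{w\}$ containing $u$ and $v$,
and by $T_0$ the union of the other components. Each of the two products
\[
\Delta(T\setminus[u,v])\,\Delta(T\setminus\{w\}),\qquad
\Delta(T\setminus[u,w])\,\Delta(T\setminus[w,v])
\]
is equal to
\[
\Delta(T_u\setminus[u,v])\,\Delta(T_v\setminus[u,v])\,
\Delta(T_u)\,\Delta(T_v)\,\Delta(T_0)^2 .
\]
So \eqref{cramer} gives $G_{uv}G_{ww}=G_{uw}G_{wv}$. Taking degrees and
applying the induction hypothesis to the pairs $u,w$ and $w,v$, we obtain
\eqref{deg}. \qed

\section{The variety of nilpotent bidiagonal matrices}

Let $\pX_n$ be the variety of nilpotent bidiagonal matrices in $\Sk_n(F)$,
and $\pX_n^*$ the open subset of the unreduced ones. In \cite{DRZ} they are
denoted by $\mathcal S_n\cap\mathcal N_n$ and
$\mathcal S_n^*\cap\mathcal N_n$. We take the superdiagonal entries
$a_1,\ldots,a_{n-1}$ as coordinates. For $n=2s+1\ge3$ we shall parametrize
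$\pX_n^*$ by Hankel determinants, as in Stieltjes' theory of continued
fractions.

Let $\mu_0,\ldots,\mu_s$ be indeterminates, put $\mu_j=0$ for $j>s$, and
define
\[ H_k^{(m)}=\det[\mu_{m+j+l}]_{0\le j,l<k},\qquad k\ge1,\quad m\ge0. \]
If $m+k=s+1$, this matrix vanishes below its antidiagonal, and so
\begin{equation} \label{anti}
H_k^{(m)}=(-1)^{k(k-1)/2}\mu_s^k.
\end{equation}

\begin{lemma} \label{hankel}
If $m+k\le s$, then $H_k^{(m)}$ is irreducible in $F[\mu_0,\ldots,\mu_s]$.
These polynomials and $\mu_s$ are pairwise nonproportional.
\end{lemma}

\begin{proof}
We use induction on $k$, starting from $H_1^{(m)}=\mu_m$. For $k\ge2$ we have
\[ H_k^{(m)}=\mu_mH_{k-1}^{(m+2)}+r, \]
where $\mu_m$ occurs in neither $H_{k-1}^{(m+2)}$ nor $r$. By the induction
hypothesis or by \eqref{anti}, $H_{k-1}^{(m+2)}$ is, up to sign, a positive
power of an irreducible polynomial $g$. In a proper factorization of
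$H_k^{(m)}$, one factor would be free of $\mu_m$ and would divide
$H_{k-1}^{(m+2)}$. So $g$ would divide $H_k^{(m)}$. Now set $\mu_{m+k-1}=1$
and all other variables equal to $0$. Then $H_k^{(m)}=\pm1$, whereas $g=0$
because the last row of the matrix defining $H_{k-1}^{(m+2)}$ vanishes. This
contradiction proves irreducibility.

For the last assertion, note that $k$ is the degree of $H_k^{(m)}$, and that
$m<s$ is the least index of a variable occurring in it.
\end{proof}

We now set $\mu_0=1$ and define polynomials in $\mu=(\mu_1,\ldots,\mu_s)$ by
\[ \tau_{2k-1}=H_k^{(1)},\qquad \tau_{2k}=H_{k+1}^{(0)},\qquad 1\le k\le s. \]
The $H_k^{(m)}$ are homogeneous, so Lemma \ref{hankel} shows that
$\tau_1,\ldots,\tau_{2s-2},\mu_s$ are irreducible and pairwise
nonproportional. By \eqref{anti},
\begin{equation} \label{last}
\tau_{2s-1}=\pm\mu_s^s,\qquad \tau_{2s}=(-1)^{s(s+1)/2}\mu_s^{s+1}.
\end{equation}

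\begin{proposition} \label{param}
For $n=2s+1\ge3$, the variety $\pX_n^*$ is isomorphic to
\[
Z=\{(\mu,y)\in F^s\times(F^*)^{2s}:\ y_j^2=\tau_j(\mu),\ 1\le j\le2s\}.
\]
The image of $A\in\pX_n^*$ is given by $\mu_j=(-1)^j(A^{2j})_{11}$ and
$y_j=a_1a_2\cdots a_j\,y_{j-2}$, where $y_0=y_{-1}=1$.
\end{proposition}

\begin{proof}
Let $A\in\pX_n^*$ and $v_j=A^je_1$. Since $A^n=0$, the formula for $\mu_j$
is valid for all $j\ge0$. For the standard bilinear form we have
\begin{equation} \label{gram}
\langle v_j,v_l\rangle=
\begin{cases}
(-1)^{(l-j)/2}\mu_{(j+l)/2}&\text{if $j+l$ is even},\\
0&\text{otherwise}.
\end{cases}
\end{equation}
Hence, for $1\le j\le 2s$, the Gram determinant of
$v_j,v_{j-2},v_{j-4},\ldots$ is $\tau_j(\mu)$. On the other hand, $v_j$ is
$\pm a_1\cdots a_je_{j+1}$ plus a linear combination of
$e_{j-1},e_{j-3},\ldots$, so this determinant is $y_j^2$. We thus have a
morphism $\pX_n^*\to Z$. The map $a\mapsto y$ is a unitriangular monomial
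substitution, hence an automorphism of the torus $(F^*)^{2s}$. So $A$ is a
regular function of its image, and only surjectivity remains to be proved.

Given $(\mu,y)\in Z$, take a vector space with a basis $v_0,\ldots,v_{2s}$
and define a symmetric bilinear form on it by \eqref{gram}. The nilpotent
operator $v_0\mapsto v_1\mapsto\cdots\mapsto v_{2s}\mapsto0$ is
skew-adjoint; here we use that $\mu_j=0$ for $j>s$. The leading principal
minors of the Gram matrix are
$1,\tau_1,\tau_1\tau_2,\ldots,\tau_{2s-1}\tau_{2s}$, and none is zero. So the
Gram--Schmidt process yields an orthonormal basis beginning with $v_0$.

In this basis the matrix of the operator is skew-symmetric and upper
Hessenberg, with nonzero subdiagonal entries. It therefore lies in
$\pX_n^*$, and its image is $(\mu,y)$ up to the signs of the $y_j$. Changing
the signs of the $a_j$ leaves $\mu$ fixed and produces all sign changes of
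the $y_j$.
\end{proof}

In the following theorem, the assertions on dimension, smoothness and
density are in \cite[Corollary 5.5]{DRZ}, and we recover them in the course
of the proof. The count of the components for $n=3$ is also noted there.

\begin{theorem} \label{two}
Let $n=2s+1\ge3$. Then $\pX_n$ has exactly two irreducible components, both
of dimension $s$. The subset $\pX_n^*$ is smooth and dense, and it has two
connected components, corresponding to the two signs in the equation
\begin{equation} \label{sign}
\prod_{k=1}^s a_{2k-1}^{\,s+1-k}=\pm\, i^{s(s+1)/2}\prod_{k=1}^s a_{2k}^{\,k}.
\end{equation}
\end{theorem}

\begin{proof}
The variety $Z$ is a finite \'etale cover of the nonempty open subset of
$F^s$ on which no $\tau_j$ vanishes. So it is smooth of pure dimension $s$,
and its components correspond to the simple factors of the algebra
\[
K[y_1,\ldots,y_{2s}]/(y_1^2-\tau_1,\ldots,y_{2s}^2-\tau_{2s}),\qquad
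K=F(\mu_1,\ldots,\mu_s).
\]
By \eqref{last}, one of $\tau_{2s-1},\tau_{2s}$ is a square in $K$, and the
other is $\mu_s$ times a square. The elements
$\tau_1,\ldots,\tau_{2s-2},\mu_s$ are multiplicatively independent modulo
squares, by unique factorization. Their square roots therefore generate a
field $L$ of degree $2^{2s-1}$ over $K$, and the algebra is $L\times L$.
Thus $\pX_n^*$ is the disjoint union of two irreducible varieties.

Let $A\in\pX_n^*$. Setting $t=0$ in the identity
$\operatorname{adj}(tI_n-A)=\sum_{j=0}^{2s}t^{2s-j}A^j$, we find that
$(A^{2s})_{11}=(a_2a_4\cdots a_{2s})^2$. By \eqref{last}, the equation
$y_{2s}^2=\tau_{2s}$ now reads
\[
\prod_{k=1}^s(a_{2k-1}a_{2k})^{2(s+1-k)}
=(-1)^{s(s+1)/2}\prod_{k=1}^s a_{2k}^{2(s+1)},
\]
which is \eqref{sign}. Both signs occur, as one sees by replacing $a_{2s-1}$
with $-a_{2s-1}$. So they distinguish the two components.

It remains to prove density. As $\pX_n$ is defined in $F^{2s}$ by $s$
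equations, each of its components has dimension at least $s$. A matrix in
$\pX_n\setminus\pX_n^*$ is a direct sum of $r\ge2$ unreduced nilpotent blocks.
These have odd sizes, because an unreduced block of even size is nonsingular.
The matrices with given block sizes thus form a variety of dimension
$(n-r)/2<s$. Hence $\pX_n\setminus\pX_n^*$ contains no component of $\pX_n$.
\end{proof}

The assertion proposed in \cite[Problem 4]{DRZ} therefore fails for every odd
$n>3$. For $n=5$, equation \eqref{sign} is $a_1^2a_3=\pm i\,a_2a_4^2$.

\begin{corollary}
For $s\ge2$, the variety $\pX_{2s}$ has exactly $4s-4$ irreducible components.
\end{corollary}

\begin{proof}
The Pfaffian $a_1a_3\cdots a_{2s-1}$ vanishes on $\pX_{2s}$. As in
\cite[Remark 5.6]{DRZ}, the locus $a_{2j-1}=0$ is isomorphic to
$\pX_{2j-1}\times\pX_{2s-2j+1}$, where $\pX_1$ is a point. By
Theorem \ref{two} this locus has two components if $j=1$ or $j=s$, and four
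otherwise, all of dimension $s-1$. At a general point of any of them,
$a_{2j-1}$ is the only vanishing coordinate. So different values of $j$ give
different components, and the total is $2+2+4(s-2)$.
\end{proof}

In particular $\pX_6$ has eight components, which corrects the value six
given in \cite[Remark 5.6]{DRZ}.

\end{document}
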